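\documentclass[a4paper,12pt,reqno,twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newenvironment{myproof}{\par\medskip\noindent\emph{Proof:}}{\hfill$\blacksquare$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\wF}{\widetilde F}

\begin{document}

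\title[Diffusively coupled intermittent maps]{Exponential decay of functional correlations in diffusively coupled lattices of intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We place a Pomeau-Manneville map at each site of $\bZ^d$, with parameters that may depend on site and time, and couple neighbouring sites diffusively. Each map alone mixes only polynomially, but we show that every sufficiently weak nonzero coupling gives a functional correlation bound with an exponential rate. For a constant parameter $\alpha\in(0,1)$, the lattice then has a unique physical measure, which is exponentially mixing in time and in space and satisfies the multivariate central limit theorem with rate $N^{-1/2}$. This includes the range $\alpha\ge1/2$, where the central limit theorem fails without coupling.
\end{abstract}

\maketitle

\section{Introduction}

Time-dependent dynamical systems model a small system under the influence of its surroundings. For time-dependent Pomeau-Manneville maps with parameters at most $\beta_*$, Lepp\"anen \cite{L} proved a functional correlation bound with rate $n^{1-1/\beta_*}$, up to a logarithm. For a single map with parameter below $1/3$, he deduced a multivariate central limit theorem (CLT) with rate $N^{-1/2}$. Functional correlation bounds have since become a standard route to limit theorems \cite{FV,FW,HL}. In that theory the influence of the surroundings is prescribed in advance.

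Here the surroundings consist of other intermittent maps, which are influenced in return. Such lattices model turbulence that spreads into laminar regions \cite{Po,CM}. The rigorous theory of coupled map lattices \cite{BS,BrK,KL,BGK} starts from an exponentially mixing local map and shows that weak coupling preserves exponential mixing. We start from a slowly mixing local map and show that weak coupling \emph{creates} exponential mixing.

\subsection{Some notation.}
Let $X=[0,1]^{\bZ^d}$, $d\ge1$, with the product topology and the product Lebesgue measure $m$. The $\ell^1$ distance of two sites is $|i-j|$. A function is \emph{local} if it depends on finitely many coordinates. For local $\varphi:X\to\bR$, $\Lip(\varphi)$ denotes the sum of its Lipschitz constants in the individual coordinates. For local $G:X^k\to\bR$, $\Lip(G;j)$ denotes the same sum over the coordinates of the $j$th argument. We write $D_i=x_i\,\partial/\partial x_i$, and $\osc_iH$ for the supremum of $|H(x)-H(x')|$ over points that differ only at $i$.

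Fix $A\ge1$. A probability measure on $X$ is \emph{regular} if each of its finite-dimensional marginals has a density $e^{-H}$, where $H$ is $C^1$ on the cube $(0,1]^\Lambda$ and
\[
|D_iH|\le A,\qquad \osc_iH\le A\qquad\text{for all }i\in\Lambda.
\]
The constant $A$ is arbitrary, so the coordinates need not be weakly dependent.

\subsection{A lattice of intermittent maps.}
For $\alpha\in(0,1)$ let $T_\alpha$ be the map of \cite{LSV},
\[
T_\alpha(x)=\begin{cases}x(1+2^\alpha x^\alpha),&x\in[0,1/2),\\ 2x-1,&x\in[1/2,1].\end{cases}
\]
Its correlations decay at the sharp rate $n^{1-1/\alpha}$ \cite{Go1}. For $\alpha\ge1/2$ the standard CLT fails for centred Lipschitz observables that do not vanish at the origin \cite{Go2}. Time-dependent compositions also lose memory polynomially \cite{AHNTV,KoL}.

Fix $0<\alpha_*\le\beta_*<1$. An array $(\alpha_{i,n})_{i\in\bZ^d,n\ge1}$ is \emph{admissible} if its entries lie in $[\alpha_*,\beta_*]$. For small $\ve>0$ define $F_n:X\to X$ by
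\begin{equation}\label{eq:model}
F_n(x)_i=y_i+\ve\,y_i(1-y_i)\sum_{|j-i|=1}(y_j-y_i),\qquad y_j=T_{\alpha_{j,n}}(x_j),
\end{equation}
and put $\wF_n=F_n\circ\dots\circ F_1$. As in the model of Bunimovich and Sinai \cite{BS}, the diffusion coefficient vanishes at the endpoints of the interval, which keeps all branches full. The laminar state $x\equiv0$ remains a neutral fixed point of the coupled system.

The closest earlier work is that of Bahsoun and Korepanov \cite{BK}. They study the mean field limit of coupled intermittent maps, a nonlinear evolution of densities on $[0,1]$, and prove polynomial convergence to a unique stationary state. One of their examples has a coupling term proportional to $x(1-x)$, as in \eqref{eq:model}. In that example the mean field is positive, so it makes the map uniformly expanding. On a lattice the field felt by a site fluctuates, and it nearly vanishes inside laminar regions, which occur in all sizes. We know of no published result on mixing for an infinite lattice of such maps.

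\subsection{Functional correlation decay.}
Our main result is the following.

\begin{thm}\label{corr}
There are $\ve_0,c>0$, depending only on $d,\alpha_*,\beta_*,A$, and for each $\ve\in(0,\ve_0]$ a constant $C_\ve$, with the following property. Let the array be admissible, let $\nu,\nu'$ be regular, let $0\le n_1<\dots<n_k$ and $1\le l<k$, and let $G:X^k\to\bR$ be local and Lipschitz. Then
\begin{multline*}
\Big|\int G(\wF_{n_1}x,\dots,\wF_{n_k}x)\,d\nu(x)\\
-\iint G(\wF_{n_1}x,\dots,\wF_{n_l}x,\wF_{n_{l+1}}x',\dots,\wF_{n_k}x')\,d\nu(x)\,d\nu'(x')\Big|\\
\le C_\ve\max_j\Lip(G;j)\,e^{-c\ve(n_{l+1}-n_l)}.
\end{multline*}
\end{thm}

This is the form of \cite[Theorem 1.1]{L} with one gap, and with an exponential rate in place of a polynomial one. Taking $n_1=0$ and $G(x^1,x^2)=\varphi(x^2)$ gives exponential loss of memory:
\begin{equation}\label{eq:memory}
|\nu(\varphi\circ\wF_n)-\nu'(\varphi\circ\wF_n)|\le C_\ve\Lip(\varphi)e^{-c\ve n}.
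\end{equation}
When all parameters equal $\alpha$ we write $F$ for $F_n$.

\begin{thm}\label{srb}
Let $\alpha\in(0,1)$. For all sufficiently small $\ve>0$ there is an $F$-invariant probability measure $\mu$, with absolutely continuous finite-dimensional marginals, such that the following hold for all regular $\nu$ and all local Lipschitz $\varphi,\psi$.
\begin{itemize}
\item[(a)] $|\nu(\varphi\circ F^n)-\mu(\varphi)|\le C_\ve\Lip(\varphi)e^{-c\ve n}$.
\item[(b)] $N^{-1}\sum_{n<N}\varphi\circ F^n\to\mu(\varphi)$ $\nu$-almost everywhere.
\item[(c)] The bound of Theorem \ref{corr} holds with $\nu=\nu'=\mu$.
\item[(d)] If $\varphi$ and $\psi$ depend on sets of sites at distance $r$, then
\[
|\Cov_\mu(\varphi,\psi)|\le C_\ve\Lip(\varphi)\Lip(\psi)e^{-c\ve r}.
\]
\end{itemize}
\end{thm}

Thus $\mu$ is the unique physical measure: it attracts every regular initial distribution. It matters here that the lattice is infinite. On a torus with $V$ sites, all coordinates stay near $0$ for $n$ steps on a set of measure at least of order $n^{-V/\alpha}$, so polynomial tails survive the coupling.

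\subsection{Results on normal approximation.}
Call $f:X\to\bR^r$ \emph{nondegenerate} if there is no unit vector $v$ with $v\cdot f=g-g\circ F$ for some $g\in L^2(\mu)$.

\begin{thm}\label{clt}
Let $\alpha\in(0,1)$, and let $\ve$ and $\mu$ be as in Theorem \ref{srb}. Let $f:X\to\bR^r$ be local, Lipschitz and nondegenerate, with $\mu(f)=0$. Then there are a centred Gaussian vector $Y$ with positive definite covariance and a constant $B$ such that, for all Lipschitz $h:\bR^r\to\bR$ and $N\ge1$,
\[
\Big|\mu\Big[h\Big(N^{-1/2}\sum_{n<N}f\circ F^n\Big)\Big]-\bE h(Y)\Big|\le B\Lip(h)N^{-1/2}.
\]
\end{thm}

So the restrictions $\alpha<1/2$ for the CLT and $\alpha<1/3$ for the rate in \cite{L} both disappear. We do not treat $\alpha\ge1$, nor the linear diffusive coupling, which does not have full branches.

The proofs rest on two estimates. The first says that a disagreement between two copies of the lattice spreads at rate $O(\ve)$, however long the sites involved have been laminar, and heals at a rate of order one at sites that were recently active (Section \ref{sec:proof}). The second says that, with overwhelming probability, no slowly moving path in space-time can avoid active sites (Section \ref{sec:laminar}). We combine them by weighting the disagreement with a first passage time that depends only on the past.

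Several ingredients are borrowed. Invariant bounds on logarithmic derivatives of densities are used as in \cite{BK}, the one-step coupling is Dobrushin's \cite{Do}, and the contour argument is of the kind used for eroding cellular automata \cite{To}. The combination of contraction outside rare regions with a percolation estimate comes from the theory of disordered Gibbs fields \cite{BD}. The splitting of the gap at its midpoint follows \cite{L}.

\section{Preliminaries}

We write $\beta=\beta_*$ and $\theta=1-\beta$. The constants $C,c>0$, and those implicit in $\lesssim$, $\gtrsim$ and $\sim$, depend only on $d,\alpha_*,\beta_*,A$, and $\ve$ is always small in terms of these.

The integrals in Theorem \ref{corr} involve only finitely many initial coordinates. We may therefore replace $\bZ^d$ by a discrete torus $\Lambda$, identified with a large cube, and the initial measures by their marginals. We do so until the end of Section \ref{sec:proof}, taking the side of $\Lambda$ as large as needed in terms of the largest time considered. Put $K_s(i,j)=e^{-s|i-j|}$. We often use the matrix inequalities $K_sK_{s'}\lesssim K_s$ for $s<s'$, and $K_4K_4\lesssim K_3$.

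\subsection{The coupling map.}
Let $\Phi_i(y)=y_i(1+\ve b_i(y))$, where $b_i(y)=(1-y_i)\sum_{|j-i|=1}(y_j-y_i)$. Then $F_n$ is $\Phi$ composed with the uncoupled maps.

\begin{lem}\label{coupling}
The map $\Phi$ is a diffeomorphism of $[0,1]^\Lambda$. Its inverse $\Psi$ satisfies $\Psi_i(x)=x_ie^{-w_i(x)}$ and $\log\det D\Phi(\Psi x)=\sum_iv_i(x)$, where for $u\in\{w_i,v_i\}$,
\[
|u|\lesssim\ve,\qquad|\partial_ju|\lesssim\ve K_{18}(i,j),\qquad|\partial_j\partial_lu|\lesssim\ve K_9(i,j)K_9(i,l).
\]
Moreover, $x_i/2\le\Psi_i(x)\le x_i(1+C\ve x_i)$.
\end{lem}

\begin{myproof}
For complex $z$ with all $|z_i|<2$, the map $y\mapsto(z_i/(1+\ve b_i(y)))_i$ contracts $\{\|y\|_\infty\le3\}$ by a factor $C\ve$. Its iterates $y^{(k)}$, started from $y^{(0)}=z$, converge to the unique solution $\Psi(z)$ of $\Phi(y)=z$ there, with error at most $(C\ve)^{k+1}$. The coordinate $y_i^{(k)}$ depends only on sites within distance $k$ of $i$. For real $y$ in this set, $\Phi_i(y)$ and $1-\Phi_i(y)$ have the signs of $y_i$ and $1-y_i$. Hence $\Phi$ and $\Psi$ both preserve the cube.

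Write $D\Phi=I+\ve E$, where $E$ is a nearest-neighbour matrix with polynomial entries, and put
\[
w_i=\log(1+\ve b_i\circ\Psi),\qquad v_i=\sum_{r\ge1}\frac{(-1)^{r+1}\ve^r}{r}(E^r)_{ii}\circ\Psi .
\]
Both are holomorphic and $O(\ve)$. Replacing $\Psi$ by $y^{(k)}$ and truncating the series at $r=k$ changes them by at most $(C\ve)^{k+1}$, and gives functions of the sites within distance $2k+1$ of $i$. Cauchy's estimates now give the derivative bounds. The last assertion follows from $-2dy_i\le b_i(y)\le2d$.
\end{myproof}

By the chain rule, Lemma \ref{coupling} gives for any $C^1$ function $f$
\begin{equation}\label{eq:chain}
\begin{aligned}
|D_i(f\circ\Psi)-(D_if)\circ\Psi|&\le C\ve x_i\sum_jK_9(i,j)\sup|D_jf|,\\
\osc_i(f\circ\Psi)&\le\osc_if+C\ve\sum_jK_9(i,j)\sup|D_jf|.
\end{aligned}
\end{equation}

\subsection{Densities of conditional measures.}
Write $x(n)=\wF_nx$. Site $i$ \emph{fires} at time $n$ if $x_i(n)\ge1/2$, and $\omega_i(n)$ is the indicator of this event. We call $n$ a \emph{reinjection time} of $i$ if $n=0$ or $i$ fires at $n-1$. A \emph{run} lasts from one reinjection time until just before the next. The \emph{age} $a_i(n)\ge1$ is the position of $n$ in its run.

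Let $\psi_0,\psi_1$ be the inverses of the left and right branches of $T_\alpha$. Put $\ell_\iota=-\log\psi_\iota'$ and $\lambda_\iota=D\log\psi_\iota$, where $D=y\,d/dy$. With $s=(2\psi_0y)^\alpha\sim y^\alpha$,
\[
\lambda_0=1-\frac{\alpha s}{1+(1+\alpha)s},\quad\ell_0=\log(1+(1+\alpha)s),\quad\lambda_1=\frac y{1+y},\quad\ell_1=\log2.
\]
These formulas and $\theta+\alpha\le1$ give, for $\iota=0,1$,
\begin{equation}\label{eq:branch}
\begin{gathered}
0\le\lambda_\iota\le1-cy^\alpha,\qquad|D\lambda_\iota|+|D\ell_\iota|+|D^2\ell_\iota|\lesssim y^\alpha,\\
\lambda_\iota\,(\psi_\iota y)^\theta\le y^\theta(1-cy^\alpha),\qquad|D\lambda_\iota|\,(\psi_\iota y)^\theta\lesssim y^{\theta+\alpha}.
\end{gathered}
\end{equation}

Given the \emph{history} $\omega(0),\dots,\omega(n-1)$, the point $x(n)$ has a density proportional to $e^{-H_n}$. If $H=H_n$ and $\omega=\omega(n)$, then $H_{n+1}$ equals
\begin{equation}\label{eq:update}
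H^+=\widehat H\circ\Psi+\sum_lv_l,\qquad\widehat H(y)=H(\psi_\omega y)+\sum_l\ell_{\omega_l}(y_l).
\end{equation}
Here $(\psi_\omega y)_l=\psi_{\omega_l}y_l$, with the parameter $\alpha_l=\alpha_{l,n+1}$. In estimates for one step we write $y=\Psi x$ and $\sigma_j=x_j^{\alpha_j}$. Note that $\sigma_j\sim y_j^{\alpha_j}$ and $x_j\le\sigma_jx_j^\theta$.

\begin{lem}\label{cone}
There is a constant $A_1\ge A+2$ with the following property. If $|D_jH|\le A_1$ for all $j$, then the same holds for $\widehat H$ and $H^+$. Moreover, $\osc_iH^+\le\osc_iH+A_1$, and if $\omega_i=1$, then $|D_iH^+|\le A_1-2$ and $\osc_iH^+\le A_1$.

In particular, for a regular initial measure, $|D_iH_n|\le A_1$ and $\osc_iH_n\le A_1a_i(n)$.
\end{lem}

\begin{myproof}
By \eqref{eq:branch}, $|D_i\widehat H(y)|\le(1-c\sigma_i)A_1$ if $A_1$ is large. Also $\osc_i\widehat H\le\osc_iH+\log3$. If $\omega_i=1$, then $|D_i\widehat H|\le A_1/2$ and $\osc_i\widehat H\le A_1\log2$. By \eqref{eq:chain}, passing from $\widehat H$ to $H^+$ adds at most $C\ve A_1x_i\le C\ve A_1\sigma_i$ to the derivative and $C\ve A_1$ to the oscillation.
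\end{myproof}

\begin{lem}\label{product}
Let the initial measure be regular. For finitely many pairs $(i,n)$ let $\Xi_{i,n}:(0,1]\to[1,\infty)$ be locally Lipschitz with $|D\log\Xi_{i,n}|\le2$. Then
\[
\bE\prod_{(i,n):\,a_i(n)=1}\Xi_{i,n}(x_i(n))\le\prod_{(i,n)}\Big(1+e^{A_1}\int_0^1(\Xi_{i,n}-1)\,dx\Big).
\]
\end{lem}

\begin{myproof}
By approximation we may assume that the weights are $C^1$. Multiply the measure by the weights successively in time. A weight at site $i$ is applied only when $|D_iH|\le A_1-2$, so by Lemma \ref{cone} the weighted conditional densities continue to satisfy $|D_jH|\le A_1$ for all $j$. Hence, just before a weight is applied to $x_i(n)$, its conditional density given the history and the other coordinates is at most $e^{A_1}$. Applying the weight therefore multiplies the total mass by at most the stated factor.
\end{myproof}

\subsection{Dependence between sites.}
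We use the seminorms
\[
\|f\|_i=\osc_if+4\sup|D_if|.
\]

\begin{lem}\label{weak}
Let the initial measure be $m$. For every history, all $i\ne j$ and all $u,u'\in(0,1]$,
\[
\big\|H_n|_{x_j=u}-H_n|_{x_j=u'}\big\|_i\lesssim\ve K_3(i,j).
\]
\end{lem}

\begin{myproof}
By \eqref{eq:update}, $H_n=\sum_lH_n^l$, where $H_0^l=0$ and $f=H_n^l$ is updated by
\[
f^+=\widehat f\circ\Psi+v_l,\qquad\widehat f(y)=f(\psi_\omega y)+\ell_{\omega_l}(y_l).
\]
Fix $l$ and put $k_j=K_4(l,j)$. We show by induction that, for $j\ne l$ and every $i$,
\begin{equation}\label{eq:four}
\begin{aligned}
|D_lf|&\le B_1,&|D_jf|&\le B_2\ve k_j^2x_j^\theta,\\
|D_l^2f|&\le B_3,&|D_iD_jf|&\le B_4\ve k_ik_jx_j^\theta .
\end{aligned}
\end{equation}
The constants $B_1,\dots,B_4$ are chosen in this order, each large compared with the previous ones, and then $\ve$ is chosen small.

Assume \eqref{eq:four}. We have $D_j\widehat f=\lambda_{\omega_j}D_jf+\delta_{jl}D\ell_{\omega_l}$ and
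\[
D_iD_j\widehat f=\lambda_{\omega_i}\lambda_{\omega_j}D_iD_jf+\delta_{ij}\big(D\lambda_{\omega_j}\,D_jf+\delta_{jl}D^2\ell_{\omega_l}\big),
\]
with the derivatives of $f$ taken at $\psi_\omega y$. Use \eqref{eq:branch} and $y_j^\theta\le x_j^\theta(1+C\ve x_j)$. The four derivatives of $\widehat f$ at $y$ are then bounded by the right sides of \eqref{eq:four} at $x$, multiplied respectively by
\begin{equation}\label{eq:margin}
1-c\sigma_l,\qquad1-c\sigma_j,\qquad1-c\sigma_l,\qquad1-c(\sigma_i+\sigma_j).
\end{equation}
In particular, $|D_r\widehat f|\le B_1k_r^2$ and $|D_rD_s\widehat f|\le B_3k_rk_s$ for all $r,s$.

By \eqref{eq:chain}, $|D_jf^+(x)-D_j\widehat f(y)|\lesssim B_1\ve k_j^2x_j$ for every $j$. Next,
\begin{align*}
D_iD_jf^+-D_iD_j\widehat f={}&-\sum_rD_rD_j\widehat f\,D_iw_r-\sum_rD_iD_r\widehat f\,D_jw_r\\
&+\sum_{r,s}D_rD_s\widehat f\,D_iw_r\,D_jw_s-\sum_rD_r\widehat f\,D_iD_jw_r+D_iD_jv_l.
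\end{align*}
By Lemma \ref{coupling}, all terms but the first are $O(B_3\ve k_ik_jx_j)$. The first is $O(B_4\ve^2k_ik_jx_j^\theta x_i)$ if $j\ne l$, and $O(B_3\ve x_l)$ if $i=j=l$. Since $x_j\le\sigma_jx_j^\theta$ and $x_i\le\sigma_i$, the margins \eqref{eq:margin} absorb all these errors. This proves \eqref{eq:four}.

Now let $i\ne j$ and $S^l=H_n^l|_{x_j=u}-H_n^l|_{x_j=u'}$. As $\int_0^1x^{\theta-1}dx<\infty$, \eqref{eq:four} gives $\osc_rH_n^l\lesssim\ve K_8(l,r)$ for $r\ne l$. Hence
\[
\osc_iS^l\le2\min(\osc_iH_n^l,\osc_jH_n^l)\lesssim\ve K_4(i,l)K_4(l,j).
\]
The same bound holds for $|D_iS^l|$. For $l\ne j$ it follows by integrating the last bound in \eqref{eq:four} with respect to $dx_j/x_j$, and for $l=j$ it follows from the second bound. Summing over $l$ completes the proof.
\end{myproof}

\section{Laminar phases}\label{sec:laminar}

In this section the initial measure is regular. We call $z_i(n)=x_i(n)^{-\beta}$ the \emph{depth} of site $i$, and we fix a coordinate vector $\be$.

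\begin{lem}\label{escape}
The depth decreases along every run, and there is $C_1\ge1$ such that at most $C_1z_i(n)$ times of the run remain from time $n$ on. If $x_i(n)\le1/4$ and $i+\be$ fires at time $n+1$, then $\log z_i(n+1)\le\log z_i(n)-\beta\ve/7$.
\end{lem}

\begin{myproof}
Let $x=x_i(n)<1/2$, and let $y$ be as in \eqref{eq:model}. Then $x(1+x^\beta)\le y_i\le2x$ and $b_i(y)\ge-4dx$. Thus $x_i(n+1)\ge x(1+x^\beta/2)$, and so $z_i(n+1)\le z_i(n)-c$. In the second situation $y_i\le1/2$ and $y_{i+\be}\ge1/3$. Hence $b_i(y)\ge1/6-4dx$ and $x_i(n+1)\ge x(1+\ve/6)$.
\end{myproof}

\subsection{Cells and defects.}
Fix $p\in(1,1/\beta)$ and $\rho\in(1/p,1)$. Let $z_*$ be a large constant, chosen in the proof of Lemma \ref{peierls}, such that $a_*=C_1z_*$ is an integer. For integers $\kappa,L\ge1$ put
\[
R=16\kappa L,\quad\tau_1=\Big\lceil\frac L{R\ve}\Big\rceil,\quad\tau=R\tau_1,\quad q=\frac{\beta L}{20a_*},\quad Z=\ve^{-\rho}.
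\]
The constant $z_*$ will not depend on $\kappa$ or $L$. We take $L$ large in terms of $\kappa$, and then $\ve$ small. In particular $L\le\ve\tau\le2L$. As $\ve\to0$ we have $Z/\tau_1\to0$ and $\tau Z^{-p}\to0$.

Divide time into \emph{blocks} $[k\tau,(k+1)\tau)$, and each block into $R$ \emph{slots} of length $\tau_1$. A \emph{cell} $(i,k)$ consists of a site and a block. There are two kinds of \emph{defects}.
\begin{itemize}
\item A \emph{fall} is a reinjection time $n$ of a site $i$ with $z_i(n)>Z$. Its \emph{size} is the integer $j\ge1$ with $Ze^{q(j-1)}<z_i(n)\le Ze^{qj}$. It \emph{covers} the cells at site $i$ that contain a time of its run at which $z_i>Z$.
\item An \emph{overload} is a site $i$ together with a slot in which
\[
\sum_{n:\,a_i(n)=1}\min\{(z_i(n)-z_*)_+,Z\}>\frac{\tau_1}{8C_1}.
\]
It has size $1$ and covers the cell containing it.
\end{itemize}
A cell is \emph{bad} if a defect covers it, and \emph{good} otherwise.

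\begin{lem}\label{good}
\textnormal{(i)} In each slot of a good cell, the site has age at most $a_*$ at no fewer than $3\tau_1/4$ times, and it fires at least $\tau_1/(2a_*)$ times.

\textnormal{(ii)} A defect of size $j$ covers at most $2j$ cells $(i,k)$ for which $(i+\be,k)$ is good.
\end{lem}

\begin{myproof}
(i) The depth is at most $Z$ throughout a good cell. So the run in progress at the start of the slot occupies at most $C_1Z\le\tau_1/8$ of its times. A run that starts at depth $z$ contains at most $C_1(z-z_*)_+$ times of age above $a_*$. As there is no overload, the runs starting in the slot contribute at most $\tau_1/8$ such times. Each run has at most $a_*$ times of age at most $a_*$, so the site fires at least $3\tau_1/(4a_*)-2$ times.

(ii) Only falls need to be considered. In every covered cell except the first and the last, the run continues with $z_i>Z$ throughout. If the neighbouring cell is good, then by (i) and Lemma \ref{escape} the quantity $\log z_i$ drops by at least $(\beta\ve/7)(\tau/(2a_*)-1)\ge q$ in this cell. This can happen at most $j-1$ times, and $j+1\le2j$.
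\end{myproof}

\subsection{A contour estimate.}
Put $q'=(p-1)q/2$.

\begin{lem}\label{peierls}
Let $L$ be large and $\ve$ small. If $S$ is a set of cells, no two of them in the same block, and the torus is large enough, then
\[
\bP(\text{all cells of $S$ are bad})\le(2e^{-q'/8})^{|S|}.
\]
\end{lem}

\begin{myproof}
\noindent$\mathbf{1^\circ}$ \emph{Probabilities of defects.} Specify a fall by its site, time and size $j$, and an overload by its site and slot. We claim that any specified distinct defects all occur with probability at most the product of their weights, where
\[
\mathsf w(\text{fall})=C(Ze^{q(j-1)})^{-p},\qquad\mathsf w(\text{overload})=e^{-c\tau_1/Z}.
\]
Apply Markov's inequality and Lemma \ref{product}. For a fall use $\Xi(x)=x^{-\beta p}$, which is integrable. For an overload use, at each time of its slot,
\[
\Xi(x)=1+\zeta/Z\ge2^{\zeta/Z},\qquad\zeta=\min\{(x^{-\beta}-z_*)_+,Z\}.
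\]
Here $\int(\Xi-1)\lesssim z_*^{1-1/\beta}/Z$, so an overload contributes at most
\[
\exp\big(Cz_*^{1-1/\beta}\tau_1/Z\big)\,2^{-\tau_1/(8C_1Z)}.
\]
This is at most $e^{-c\tau_1/Z}$ once $z_*$ is large. Both functions satisfy $|D\log\Xi|\le1$. If both are used at the same site and time, we use their product, which only changes the constant in the weight of the fall. The claim follows.

A fall of size $j$ that covers a given cell occurs at one of at most $\tau+C_1Ze^{qj}$ times, by Lemma \ref{escape}. So the sum of $\mathsf w\,e^{q'\cdot\text{size}}$ over all defects that can cover a given cell is at most
\begin{equation}\label{eq:sum}
Re^{q'-c\tau_1/Z}+C\sum_{j\ge1}(\tau+Ze^{qj})(Ze^{q(j-1)})^{-p}e^{q'j}\le1,
\end{equation}
provided $\ve$ is small.

\smallskip\noindent$\mathbf{2^\circ}$ \emph{Contours.} Let $k_0$ be the last block that meets $S$. Take a cube $Q$ in the torus whose boundary is at distance greater than $k_0$ from the sites of $S$. We consider only cells $(i,k)$ with $i\in Q$ and $0\le k\le k_0$. For each line in direction $\be$, these cells form a planar grid of unit squares, with $\be$ pointing to the right and time pointing up. A \emph{cluster} is a maximal edge-connected set of bad cells in one such grid. Assign to each bad cell one defect that covers it. The cells covered by a defect are vertically connected, so different clusters use different defects.

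Consider a cluster that meets $S$. Its outer boundary is a circuit of some length $n$. If the circuit has $n_b$ bottom edges and $n_r$ right edges, then $n=2(n_b+n_r)$. Let $\Sigma$ be the total size of the distinct defects assigned to the cells of the cluster along the circuit.

A cell above a bottom edge is the first cell covered by its defect. Hence $n_b\le\Sigma$. A right edge that is not on the boundary of $Q$ has a good cell on its right, so by Lemma \ref{good}(ii) there are at most $2\Sigma$ such edges. At most $k_0+1$ right edges lie on the boundary of $Q$. If there is one, then the cluster meets more than $k_0$ columns, and so $k_0+1\le n_b$. Altogether $n_r\le3\Sigma$, and therefore
\begin{equation}\label{eq:size}
\Sigma\ge n/8.
\end{equation}
Also, $n$ is at least twice the number of cells of $S$ in the cluster, because these lie in different rows.

\smallskip\noindent$\mathbf{3^\circ}$ \emph{Summation.} Suppose that all cells of $S$ are bad. For each cluster meeting $S$, record one of its cells in $S$, its outer circuit, and, for each of the defects counted in $\Sigma$, the defect and one cell along the circuit to which it is assigned. There are at most $n3^n$ circuits of length $n$ around a given cell, and at most $2^n$ choices for the set of recorded cells along a circuit. By $1^\circ$, \eqref{eq:sum} and \eqref{eq:size}, summing over the defects gives a factor of at most $e^{-q'n/8}$ for each circuit. The lengths of the circuits add up to at least $2|S|$. Hence the probability is at most
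\[
e^{-q'|S|/8}\Big(1+\sum_{n\ge4}n6^ne^{-q'n/16}\Big)^{|S|},
\]
and the bracket is at most $2$ for large $L$.
\end{myproof}

\subsection{Paths in space-time.}
Let $x,x'$ be random points with regular laws and any joint distribution. Primes refer to the orbit of $x'$. Given $c_*\in(0,\log2]$, let $g$ be one of the two \emph{gains}
\begin{equation}\label{eq:gains}
g_i(s)=c_*\one\{a_i(s)\le a_*,\ a_i'(s)\le a_*\}\qquad\text{or}\qquad g_i(s)=c_*\omega_i(s).
\end{equation}
The \emph{cost} of a path of sites $(\gamma_s)_{s=t}^{t+n}$ is
\[
\sum_{s=t}^{t+n-1}\big(g_{\gamma_s}(s)+|\gamma_{s+1}-\gamma_s|\big).
\]

\begin{prop}\label{paths}
Given $\kappa$ and $c_*$, there is $c'>0$ such that the following holds for small $\ve$. For all $i,t,n$, the probability that some path $(\gamma_s)_{s=t}^{t+n}$ starting or ending at $i$ has cost less than $\kappa\ve n$ is at most $Ce^{-c'\ve n}$.
\end{prop}

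\begin{myproof}
We take $c'=1/(4L)$, and may then assume $n\ge4\tau$. The interval $[t,t+n)$ contains $M\ge n/(2\tau)\ge\ve n/(4L)$ full blocks, and $\kappa\ve n\le RM/4$. A path of cost less than $RM/4$ pays less than $R$ in at least $3M/4$ of these blocks.

In such a block the path makes fewer than $R$ jumps, so it stays at one site throughout some slot. If the corresponding cell were good for both $x$ and $x'$, then by Lemma \ref{good}(i) the gain in this slot would be at least $c_*\tau_1/(2a_*)$, which exceeds $R$ for small $\ve$. Hence, for one of the two points, the path visits bad cells in at least $3M/8$ different blocks.

Select a site of the path in each of the $M$ blocks, including these bad cells. Starting from $i$, forwards or backwards in time, the selected sites have total displacement at most $RM$. The number of such sequences is at most
\[
2e^M\Big(\sum_{j\in\bZ^d}e^{-|j|/R}\Big)^M\le(CR)^{dM}.
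\]
By Lemma \ref{peierls}, the probability in question is at most
\[
2\cdot2^M(CR)^{dM}(2e^{-q'/8})^{3M/8}.
\]
Both $q'$ and $R$ are proportional to $L$, so this is at most $e^{-M}$ for large $L$.
\end{myproof}

\section{Proof of Theorem \ref{corr}}\label{sec:proof}

\subsection{One step of the coupling.}
Consider two histories of the same length, the first started from $m$ and the second from a regular measure. Let $e^{-H}$ and $e^{-H'}$ be the normalized conditional densities, and let $a,a'$ be the ages. We measure their disagreement at site $i$ by
\[
\Delta_i=1-\exp(-5\|H'-H\|_i)\sim\min\{1,\|H'-H\|_i\}.
\]
A pair of points $(x,x')$ determines the next symbols $\omega,\omega'$, and hence updated values $\Delta_i^+$.

\begin{lem}\label{step}
There are a constant $c_*\in(0,\log2]$ and a coupling $\Pi$ of the two densities such that, with $g_i=c_*\one\{a_i\le a_*,\,a_i'\le a_*\}$,
\begin{align}
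\Pi(x_i\ne x_i')&\lesssim\sum_jK_2(i,j)\Delta_j,\label{eq:dis}\\
\Pi(\Delta_i^+)&\le e^{-g_i}\Delta_i+C\ve\sum_jK_2(i,j)\Delta_j.\label{eq:step}
\end{align}
\end{lem}

\begin{myproof}
\noindent$\mathbf{1^\circ}$ \emph{The coupling.} Given $(x,x')$, let $h,h'$ be the conditional densities of the $i$th coordinates given the other coordinates. Let $Q_i$ be their maximal coupling: it puts the mass $\min(h,h')$ on the diagonal and couples the remainders independently. Consider the Markov kernel that chooses $i$ uniformly and resamples $(x_i,x_i')$ from $Q_i$. It is Feller, and it preserves the weakly compact convex set of couplings of the two densities. So this set contains an invariant measure $\Pi$. Only the choice of $i$ changes $(x_i,x_i')$. By invariance, the law of $(x_i,x_i')$ under $\Pi$ is therefore $\int Q_i\,d\Pi$.

Put $J=H'-H$ and $\delta=\|J\|_i$. By Lemma \ref{weak}, the oscillation of $\log(h'/h)$ is at most $\delta+r$, where
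\[
r=C\ve\sum_{j\ne i}K_3(i,j)\one\{x_j\ne x_j'\}\le1.
\]
This logarithm vanishes somewhere, so $|\log(h'/h)|\le\delta+r$. In particular $Q_i(x_i\ne x_i')\le\min\{1,\delta+r\}$, and
\[
\Pi(x_i\ne x_i')\le C\Delta_i+C\ve\sum_jK_3(i,j)\Pi(x_j\ne x_j').
\]
Iterating this inequality gives \eqref{eq:dis}.

\smallskip\noindent$\mathbf{2^\circ}$ \emph{The update.} By \eqref{eq:update}, $J^+=\widehat J\circ\Psi$, where
\[
\widehat J=J\circ\psi_{\omega'}+(H\circ\psi_{\omega'}-H\circ\psi_\omega)+\sum_j(\ell_{\omega_j'}-\ell_{\omega_j})(y_j).
\]
Suppose that $\omega_i=\omega_i'=\iota$. Then the last sum does not depend on $y_i$. For the first term, $\|J\circ\psi_{\omega'}\|_i\le\vartheta_\iota$, where
\[
\vartheta_0=\delta,\qquad\vartheta_1=0.7\min\{\delta,8A_1\}.
\]
Indeed, for $\iota=1$ this seminorm is at most $(2+\log2)\sup|D_iJ|$, and $4\sup|D_iJ|\le\min\{\delta,8A_1\}$. For the middle term, change the differing symbols one at a time and use Lemma \ref{weak}. We obtain
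\[
\|\widehat J\|_i\le\vartheta_\iota+C\ve\sum_jK_3(i,j)\one\{x_j\ne x_j'\}.
\]
Since $|D_j\widehat J|\le2A_1$ always holds, it follows that for every $j$, whether its symbols agree or not,
\[
\sup|D_j\widehat J|\lesssim\Delta_j+\sum_lK_3(j,l)\one\{x_l\ne x_l'\}.
\]
Inserting these bounds in \eqref{eq:chain} gives
\begin{equation}\label{eq:plus}
\Delta_i^+\le1-\sum_{\iota=0,1}\one\{\omega_i=\omega_i'=\iota\}e^{-5\vartheta_\iota}+C\ve\sum_jK_3(i,j)\big(\Delta_j+\one\{x_j\ne x_j'\}\big).
\end{equation}

\smallskip\noindent$\mathbf{3^\circ}$ \emph{Averaging.} Let $P_1=Q_i(\omega_i=\omega_i'=1)$ and $P_*=Q_i(\omega_i\ne\omega_i')$. Then
\[
P_1\ge\int_{1/2}^1\min(h,h'),\qquad P_*\le\int_{1/2}^1|h-h'|\le(e^{\delta+r}-1)P_1.
\]
So the $Q_i$-mean of the sum over $\iota$ in \eqref{eq:plus} is
\begin{align*}
(1-P_1-P_*)e^{-5\delta}+P_1e^{-5\vartheta_1}
&\ge e^{-5\delta}+P_1\big(e^{-5\vartheta_1}-e^{-4\delta}\big)-2r\\
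&\ge1-\Delta_i+cP_1\Delta_i-2r,
\end{align*}
where we used $5\vartheta_1=3.5\min\{\delta,8A_1\}$. If both ages are at most $a_*$, then $P_1\ge e^{-A_1a_*}/2$ by Lemma \ref{cone}. Integrating \eqref{eq:plus} with respect to $\Pi$ and using \eqref{eq:dis}, we arrive at \eqref{eq:step}.
\end{myproof}

\subsection{Coupling of histories.}
Fix a time $t$ and a regular measure $\nu$. We generate one history from $m$ and one from $\nu$. Before time $t$ they are independent. From time $t$ on, each pair of symbols is drawn from the coupling of Lemma \ref{step}. At a final time, later than all times that we use, we draw a point from each conditional density and pull it back along its history. This defines random points $x$ and $x'$.

Let $\cF_s$ be generated by both histories before time $s$. Given $\cF_s$, the next symbol of each history has its correct law, which depends on that history alone. Hence $x$ has law $m$, $x'$ has law $\nu$, and $x$ is independent of $\omega'(0),\dots,\omega'(t-1)$.

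\begin{lem}\label{symbols}
For all $i$ and $n\ge0$, $\bP\big(\omega_i(t+n)\ne\omega_i'(t+n)\big)\lesssim e^{-c\ve n}$.
\end{lem}

\begin{myproof}
Use the first gain in \eqref{eq:gains}, and define
\[
U_i(t)=0,\qquad U_i(s+1)=\min_j\big(U_j(s)+g_j(s)+|i-j|\big).
\]
Thus $U_i(s)$ is the least cost of a path on $[t,s]$ that ends at $i$. The point is that $U_i(s+1)$ is $\cF_s$-measurable. We have $U_i(s+1)\le U_i(s)+g_i(s)$, and $U_i(s+1)\le U_j(s)+1+|i-j|$ for every $j$. So \eqref{eq:step} gives
\[
\bE\big[e^{U_i(s+1)}\Delta_i(s+1)\,\big|\,\cF_s\big]\le e^{U_i(s)}\Delta_i(s)+C\ve\sum_jK_1(i,j)e^{U_j(s)}\Delta_j(s).
\]
Since $\Delta_i(t)\le1$, it follows that
\[
\bE\big[e^{U_i(t+n)}\Delta_i(t+n)\big]\le e^{\kappa_0\ve n},
\]
with a constant $\kappa_0$ that does not depend on $\kappa$ or $L$. Apply Proposition \ref{paths} with an integer $\kappa\ge\kappa_0+1$. Then
\[
\bE\Delta_i(t+n)\le e^{-\ve n}+\bP\big(U_i(t+n)<\kappa\ve n\big)\lesssim e^{-c\ve n},
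\]
and \eqref{eq:dis} finishes the proof.
\end{myproof}

\subsection{From symbols to orbits.}

\begin{lem}\label{orbits}
Let $\xi,\xi'$ be random points, the law of $\xi$ being regular. Suppose that at every site and at each of the times $s,\dots,s+n-1$ their symbols differ with probability at most $\eta$. Then, for every $i$,
\[
\bE|\xi_i(s)-\xi_i'(s)|\le ne^{C\ve n}\eta+Ce^{-c\ve n}.
\]
\end{lem}

\begin{myproof}
Put $\delta_i(s)=|\xi_i(s)-\xi_i'(s)|\le1$, and let $g$ be the second gain in \eqref{eq:gains} for the point $\xi$. By Lemma \ref{coupling}, the entries of $D\Psi$ are bounded in modulus by those of $P=I+C\ve K_9$. As $\psi_0'\le1$ and $\psi_1'=1/2$,
\[
\delta_i(s)\le\one\{\omega_i(s)\ne\omega_i'(s)\}+e^{-g_i(s)}\sum_jP_{ij}\delta_j(s+1).
\]
Choose $\kappa_0$ with $\sum_jP_{ij}e^{|i-j|}\le e^{\kappa_0\ve}$, and iterate $n$ times:
\[
\delta_i(s)\le\sum_{r<n}\sum_j(P^r)_{ij}\one\{\omega_j(s+r)\ne\omega_j'(s+r)\}+e^{\kappa_0\ve n-U},
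\]
where $U$ is the least cost of a path on $[s,s+n]$ that starts at $i$. Apply Proposition \ref{paths}, with both points equal to $\xi$ and $\kappa\ge\kappa_0+1$. On the exceptional event use $\delta_i(s)\le1$.
\end{myproof}

We can now prove Theorem \ref{corr}. It suffices to treat $\nu'=m$. Indeed, that case, applied to the measure $\nu'$ with the first $l$ arguments of $G$ frozen, allows us to replace $m$ by $\nu'$ in the double integral.

Let $t=\lfloor(n_l+n_{l+1})/2\rfloor$, and let $x,x'$ be the coupled points constructed above. Choose, as a function of $\omega'(0),\dots,\omega'(t-1)$, a point $\widehat x$ with these symbols. Lemma \ref{orbits} with $\eta=0$ gives
\begin{equation}\label{eq:past}
\bE|x_i'(s)-\widehat x_i(s)|\lesssim e^{-c\ve(t-s)},\qquad s\le t.
\end{equation}
For $s\ge t$, apply Lemma \ref{symbols}, and then Lemma \ref{orbits} with $n$ a small fixed fraction of $s-t$. This gives
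\begin{equation}\label{eq:future}
\bE|x_i(s)-x_i'(s)|\le C_\ve e^{-c\ve(s-t)},\qquad s\ge t.
\end{equation}
Write $G[u,v]=G(u(n_1),\dots,u(n_l),v(n_{l+1}),\dots,v(n_k))$, and let $\widetilde x$ have law $m$ and be independent of $x'$. The two integrals in Theorem \ref{corr} are $\bE G[x',x']$ and $\bE G[x',\widetilde x]$. Since $x$ is independent of $\widehat x$, we have $\bE G[\widehat x,x]=\bE G[\widehat x,\widetilde x]$. The difference of the two integrals is therefore at most
\[
\bE\big|G[x',x']-G[\widehat x,x]\big|+\bE\big|G[\widehat x,\widetilde x]-G[x',\widetilde x]\big|
\le C_\ve\sum_{j=1}^k\Lip(G;j)e^{-c\ve|n_j-t|},
\]
by \eqref{eq:past} and \eqref{eq:future}. The times $n_j$ are distinct, and each is at distance at least $\lfloor(n_{l+1}-n_l)/2\rfloor$ from $t$. Summing the geometric series completes the proof.\hfill$\blacksquare$

\section{The physical measure and multivariate normal approximation}

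We return to $\bZ^d$ and take all parameters equal to $\alpha=\alpha_*=\beta_*$.

\subsection{Proof of Theorem \ref{srb}.}
The bounds that define regularity are preserved by mixtures and by taking marginals. By \eqref{eq:update} with $H=0$, the measure $F_*m$ is therefore regular if $A$ is large enough, which we may assume. Applying \eqref{eq:memory} to $m$ and $F_*m$ shows that $F^n_*m$ converges weakly to a measure $\mu$, exponentially fast on local Lipschitz functions. A second application of \eqref{eq:memory} gives (a).

By Lemma \ref{cone}, the density $h$ of the marginal of $F^n_*m$ on a finite set $\Lambda$ satisfies $|D_ih|\le A_1h$. So these densities are bounded on compact subsets of $(0,1]^\Lambda$, uniformly in $n$. By the same lemma, a given time is a reinjection time with depth above $u$ with probability $O(u^{-1/\alpha})$. Summing over the start of the current run and using Lemma \ref{escape}, we get
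\[
m(z_i(n)>u)\lesssim\sum_{k\ge0}\max\{u,k/C_1\}^{-1/\alpha}\lesssim u^{1-1/\alpha}.
\]
Hence no mass escapes to the faces $x_i=0$, and the marginals of $\mu$ are absolutely continuous.

In particular $\mu(x_i=1/2)=0$ for every $i$. Thus $F$ is continuous $\mu$-almost everywhere, which shows that $\mu$ is invariant. It follows that every $F^n$ is continuous $\mu$-almost everywhere. To obtain (c), apply Theorem \ref{corr} to $\nu=\nu'=m$ and the times $n_j+s$, and let $s\to\infty$.

By Theorem \ref{corr}, the variance of $\sum_{n<N}\varphi\circ F^n$ under $\nu$ is $O(N)$. Together with (a), this gives (b) along the squares $N=j^2$, and then along all $N$ because $\varphi$ is bounded.

For (d), subtract constants so that $\|\varphi\|_\infty\le\Lip(\varphi)$ and $\|\psi\|_\infty\le\Lip(\psi)$. If $2n<r$, then $\varphi\circ F^n$ and $\psi\circ F^n$ are independent under $m$. Apply (a) to $\varphi$, $\psi$ and $\varphi\psi$ with the largest such $n$.\hfill$\blacksquare$

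\subsection{Rio's method.}
Write $f^n=f\circ F^n$ and $S_n=\sum_{j<n}f^j$. We use the following special case of a theorem of P\`ene \cite{Pe}, in the form recorded in \cite[Section 4.2]{L}.

\begin{fact}\label{pene}
Let $F$ preserve $\mu$, and let $f:X\to\bR^r$ be bounded, centred and nondegenerate. Suppose that there are $C\ge1$ and numbers $\phi_n\in[0,1]$, with $\sum_nn\phi_n<\infty$, such that
\[
\big|\Cov_\mu\big(g(S_i,f^i,f^j,f^k),\Theta\big)\big|\le C(\|g\|_\infty+\|\nabla g\|_\infty)\phi_n
\]
whenever $0\le i\le j\le k$, $n\ge0$, $g$ is bounded and differentiable with bounded gradient, and $\Theta$ is a product of one, two or three coordinates of the vectors $f^s$, $s\ge k+n$. Then
\[
\Sigma=\mu(f\otimes f)+\sum_{n\ge1}\big(\mu(f^n\otimes f)+\mu(f\otimes f^n)\big)
\]
is positive definite, and the conclusion of Theorem \ref{clt} holds with $Y\sim\mathcal N(0,\Sigma)$.
\end{fact}

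To prove Theorem \ref{clt}, we verify this hypothesis. For $n=0$ the required bound is trivial. For $n\ge1$, regard $g(S_i,f^i,f^j,f^k)\,\Theta$ as a function $G$ of the orbit at the distinct times that occur in it. Then $G$ is local. Each of its arguments appears a bounded number of times in this expression, so
\[
\max_s\Lip(G;s)\le C_f(\|g\|_\infty+\|\nabla g\|_\infty),
\]
with $C_f$ depending only on $f$. The times split into two groups separated by a gap of at least $n$. Theorem \ref{srb}(c) therefore gives the hypothesis of Fact \ref{pene} with $\phi_n=e^{-c\ve n}$.\hfill$\blacksquare$

\end{document}
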